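\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\subset}{\subseteq}

\subjclass{11S23, 22E50}
\title{Intertwining operators in families via truncated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
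Moss and Trias constructed intertwining operators for smooth representations of reductive $p$-adic groups over Noetherian $\ZZ[\sqrt{q}^{-1}]$-algebras. Their main theorem says that an operator between two parabolic inductions of a universal unramified twist is determined by its signature, and that some signature is a product of polynomials with invertible extreme coefficients. We give a short proof. We show that a fixed linear combination of consecutive truncations of the intertwining integral stabilizes, and read off both assertions from one identity satisfied by the resulting operator. The coefficient ring plays no part in the argument and need not be Noetherian. Functoriality, the generic Schur's lemma and the universal $j$-function follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a nonarchimedean local field whose residue field has characteristic $p$ and $q$ elements, $\ZZ'=\ZZ[\sqrt q^{-1}]$, and $G$ is the group of rational points of a connected reductive $F$-group. Fix parabolic subgroups $P=MU_P$ and $Q=MU_Q$ sharing a Levi factor, and put $\Omega=(U_P\cap U_Q)\backslash U_Q$. For a smooth $\ZZ'[M]$-module $\sigma$, the standard intertwining operator between the normalized inductions $i_P^G(\sigma)$ and $i_Q^G(\sigma)$ ought to send $f$ to the function
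\begin{equation}\label{eq:integral}
g\longmapsto\int_\Omega f(ug)\,du .
\end{equation}
In general the integrand is not compactly supported. It is so when $g=1$ and $f$ belongs to
$$V_1=\{f\in i_P^G(\sigma):\operatorname{supp}(f)\cap\overline{PQ}\subset PQ\},$$
and we then write $I(f)=\int_\Omega f(u)\,du$. Following Moss and Trias \cite{MT}, we say that a $G$-map $J:i_P^G(\sigma)\to i_Q^G(\sigma)$ has \emph{signature} $\sig(J)\in\End_M(\sigma)$ if
$$J(f)(1)=\sig(J)\big(I(f)\big)\qquad\text{for all } f\in V_1 .$$
To make sense of \eqref{eq:integral} is to find a unique operator of signature $1$.

This becomes possible in the family of unramified twists. Write $G^0$ and $M^0$ for the subgroups of $G$ and $M$ generated by their compact subgroups, and $m\mapsto\overline m$ for the projection of $M$ onto the lattice $\Lambda=M/M^0$. The \emph{universal unramified twist} of a smooth $\ZZ'[M]$-module $\sigma_0$ is
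$$\sigma=\sigma_0\otimes_{\ZZ'}\ZZ'[\Lambda],\qquad \sigma(m)=\sigma_0(m)\otimes\overline m .$$
For a commutative ring $A$, let $S_A\subset A[\Lambda]$ be the set of finite products of polynomials $\sum_{i=0}^d a_i\overline m^{\,i}$ in which $m\in M\cap G^0$, $\overline m\neq1$, $a_i\in A$ and $a_0,a_d\in A^\times$. Our aim is a short proof of the main theorem of \cite{MT}.

\begin{thm}[{\cite[Thms 1.1 and 1.2]{MT}}, for $A$ Noetherian]\label{thm:main}
Let $A$ be a commutative $\ZZ'$-algebra and $R=A[\Lambda]$. Suppose that $\sigma_0$ is a finitely generated smooth $A[M]$-module for which $A\to\End_{A[M]}(\sigma_0)$ is bijective. Then the signature is a well-defined injective $R$-linear map
$$\sig:\Hom_{R[G]}\big(i_P^G(\sigma),i_Q^G(\sigma)\big)\longrightarrow\End_{R[M]}(\sigma)=R,$$
and its image meets $S_A$.
\end{thm}

The method is visible for $G=\GL_2(F)$, with $P$ upper triangular, $Q=\overline P$ and $\sigma_0$ a character. Let $I_n$ be the integral of $f$ over the ball of radius $q^n$ in $\Omega\cong F$. The differences $I_{n+1}-I_n$ eventually form a geometric progression, of ratio $\theta=\sigma(\diag(\varpi,\varpi^{-1}))$ for a uniformizer $\varpi$. Hence $I_{n+1}-\theta I_n$ is eventually constant, and the value to give the integral is $(I_{n+1}-\theta I_n)/(1-\theta)$.

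The same happens for every group, with weights that depend on $\sigma_0$ only through a bound on its depth. Fix $r\geq0$. Let $\cC$ be the category of all smooth $\ZZ'[M]$-modules of depth at most $r$, let $\cZ=\End(\mathrm{id}_{\cC})$ be its center, and put $\fR=\cZ[\Lambda]$. For $\sigma_0$ in $\cC$, we make $\sigma$ an $\fR[M]$-module by letting $\cZ$ act on the factor $\sigma_0$.

\begin{thm}\label{thm:formula}
There are compact open subsets $\Omega_0,\Omega_1,\dots$ of $\Omega$ and elements $c_0,\dots,c_d$ of $\fR$, whose sum $b$ lies in $S_{\cZ}$, such that the following hold for every $\sigma_0$ in $\cC$.
\begin{enumerate}[(i)]
\item For $f\in i_P^G(\sigma)$ and $g\in G$, the sum
\begin{equation}\label{eq:D}
D_{Q|P}(f)(g)=\sum_{k=0}^d c_k\int_{\Omega_{n+k}}f(ug)\,du
\end{equation}
is independent of $n$ for $n$ large. It defines an $\fR[G]$-map $D_{Q|P}:i_P^G(\sigma)\to i_Q^G(\sigma)$ of signature $b$.
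\item Multiplication by $b$ is injective on $\sigma$. Every $\fR[G]$-map $J:i_P^G(\sigma)\to i_Q^G(\sigma)$ has a unique signature, and
\begin{equation}\label{eq:identity}
b\,J=i_P^{\vphantom{G}}\hspace{-1em}\phantom{i}\hspace{0.45em}\llap{\colorbox{white}{$i_Q^G$}}(\sig(J))\circ D_{Q|P}.
\end{equation}
\end{enumerate}
\end{thm}

Identity \eqref{eq:identity}, namely $bJ=i_Q^G(\sig(J))\circ D_{Q|P}$, recovers $J$ from its signature, and (i) exhibits a signature in $S_{\cZ}$. Theorem~\ref{thm:main} follows because, under its hypothesis, $\cZ$ acts on $\sigma_0$ through $A$. The canonical intertwining operator is $J_{Q|P}=b^{-1}D_{Q|P}$, a weighted average of truncations of \eqref{eq:integral}.

Theorem~\ref{thm:formula} is proved in Sections~\ref{sec:operators} and~\ref{sec:proof}. In Section~\ref{sec:schur} we deduce Theorem~\ref{thm:main}, its version over the Bernstein center without the hypothesis on endomorphisms, and the generic Schur's lemma. Section~\ref{sec:j} constructs the universal $j$-function.

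\subsection{Relation to other work}
Using the center of $M$ to separate the cell $PQ$ from the other Bruhat cells is an idea attributed to Bernstein. It was developed by Waldspurger \cite{Wal} and Dat \cite{Dat05}, and carried to Noetherian rings by Girsch \cite{Gir} for classical groups and by Moss and Trias in general. Our proof rests on the same idea. In particular, our polynomial $\beta$ is a variant of an element constructed in \cite[\S4]{MT}, and Lemma~\ref{lem:integral} corresponds to \cite[Lem 4.2]{MT}. The computation in Lemma~\ref{lem:cell} is a small part of the one underlying the geometric lemma \cite{BZ77}, and stabilizing truncations are familiar from the Jacquet integral \cite{CS}. More recently, Chen and Matringe \cite{CM} have extended the method to intertwining periods, for finite length representations over fields, and Girsch and Kurinczuk \cite{GK} have applied Theorem~\ref{thm:main} to gamma factors in families.

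In \cite{MT} the two halves of Theorem~\ref{thm:main} have separate proofs. Injectivity comes from applying second adjunction to each subquotient in the geometric lemma. The element of $S_A$ comes from another pass through these subquotients, with a central element chosen for each. Localization, functoriality, and the centrality and universality of $j$ then require further arguments. Here one central element and one polynomial give both halves. We invoke neither the geometric lemma, nor second adjunction, nor base change for Hom modules, and functoriality can be read from \eqref{eq:D}.

We do keep the finiteness theorems of Dat, Helm, Kurinczuk and Moss on which \cite{MT} is built (Theorem~\ref{thm:finiteness}). These depend on \cite{FS}, and their proofs pass through second adjointness. They concern the group $M$ alone, and we apply them only in Lemma~\ref{lem:integral}, to a single module. No result of \cite{MT} is used. We do not revisit the product formula for $j$, its independence of $P$, or the application to local Langlands given there.

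\section{Notation and finiteness properties}\label{sec:notation}

Haar measures on closed subgroups of $G$ are chosen so that open pro-$p$ subgroups have volume a power of $p$. We abbreviate $U=U_Q$, and give $\Omega$ the $U$-invariant measure coming from $\Omega\cong U\cap U_{\overline P}$ (of mass $1$ if $Q=P$). The modulus character of $Q$ is $\delta_Q=|\det\mathrm{Ad}_{\operatorname{Lie}U}|$, and likewise for $P$. If a group $N$ acts on a module $E$, then $E(N)$ denotes the span of the elements $ne-e$, and $E_N=E/E(N)$.

\subsection{Finiteness}
Every smooth $\ZZ'[M]$-module is functorially the direct sum of its components of each depth \cite[App.~A]{Dat09}. In particular, for any commutative $\ZZ'$-algebra $A$, a finitely generated smooth $A[M]$-module belongs to $\cC$ once $r$ is large. A smooth module is \emph{admissible} over a ring $B$ if its invariants under each open pro-$p$ subgroup are finitely generated over $B$.

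\begin{thm}[Dat--Helm--Kurinczuk--Moss]\label{thm:finiteness}\
\begin{enumerate}[(i)]
\item The ring $\cZ$ is Noetherian, and $\cC$ has a finitely generated projective generator $\cP$ which is admissible over $\cZ$.
\item Over a Noetherian $\ZZ[1/p]$-algebra, Jacquet functors preserve admissibility.
\end{enumerate}
\end{thm}

Part (ii) is \cite[Cor 1.5]{DHKMa}. Part (i) restates \cite[Thm 1.2]{DHKMb}, according to which each Hecke algebra $\ZZ'[K\backslash M/K]$ is finite over its center and that center is a finitely generated $\ZZ'$-algebra. Indeed, for all small enough $K$, the depth $\leq r$ part of $\ZZ'[M/K]$ is a projective generator of $\cC$, and $\cZ$ is the center of the corresponding factor of the Hecke algebra \cite[\S3.2]{DHKMb}.

\begin{lemma}\label{lem:integral}
Let $LN$ be a parabolic subgroup of $M$ with unipotent radical $N$, let $m$ be central in $L$, and let $\varepsilon\in\ZZ'^{\times}$. There is a monic $\gamma\in\cZ[Y]$ with constant term $1$ such that $\gamma(\varepsilon m)\,\sigma_0\subset\sigma_0(N)$ for every $\sigma_0$ in $\cC$.
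\end{lemma}

\begin{proof}
Every $\sigma_0$ is a quotient of a direct sum of copies of $\cP$, so it suffices to treat $\cP$. As $LN\backslash M$ is compact, $\cP_N$ is finitely generated over $L$. It is therefore generated by its invariants under some open pro-$p$ subgroup of $L$. These invariants form a finitely generated $\cZ$-module by Theorem~\ref{thm:finiteness}, and $y=\varepsilon m$ is an automorphism of this module. By Cayley--Hamilton, $h(y+y^{-1})$ kills it for some monic $h\in\cZ[Y]$. Since $y$ commutes with $L$, the same element kills $\cP_N$. Take $\gamma(Y)=Y^{\deg h}\,h(Y+Y^{-1})$.
\end{proof}

\subsection{Bruhat cells}
Choose a maximal split torus $A_0\subset M$. The group $G$ is a finite disjoint union of locally closed \emph{cells} $PwQ$, with $w$ normalizing $A_0$, and $P\backslash PwQ$ is homeomorphic to $(Q\cap w^{-1}Pw)\backslash Q$. Let $\cW$ be a set of such representatives $w$ for the cells other than $PQ$.

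For a locally closed union of cells $X$, let $V_X$ be the module of locally constant functions $f:X\to\sigma$ that are compactly supported modulo $P$ and satisfy $f(mug)=\delta_P^{1/2}(m)\sigma(m)f(g)$ for $mu\in MU_P$. The group $Q$ acts on it by right translation, and $V:=V_G$ is $i_P^G(\sigma)$. If $X'$ is a union of cells open in $X$, extension by zero and restriction give an exact sequence
\begin{equation}\label{eq:exact}
0\to V_{X'}\to V_X\to V_{X\smallsetminus X'}\to0,
\end{equation}
because $P\backslash X$ is locally compact and totally disconnected (cf.\ \cite[\S1]{BZ76}).

The module $V_1$ of the introduction corresponds to the open set $(G\smallsetminus\overline{PQ})\cup PQ$. Let $V_0$ correspond to $G\smallsetminus\overline{PQ}$. Then $V_1/V_0=V_{PQ}=C_c^\infty(U\cap U_{\overline P},\sigma)$, and a function of integral zero in this last space is a sum of differences of translates. Hence
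\begin{equation}\label{eq:open}
I:V_1\to\sigma\ \text{ is surjective, and }\ \ker I\subset V_0+V(U).
\end{equation}
In particular a signature is unique when it exists.

\section{Unramified twisting and intertwining operators}\label{sec:operators}

\subsection{The shift operator}
Fix an element $a$ of the split center of $M$ with $|\alpha(a)|<1$ for every root $\alpha$ of $A_0$ in $U$. Being central, it defines a unit $z_a$ of $\cZ$, and $\sigma(a)$ is the scalar $z_a\overline a\in\fR^\times$. On each $V_X$ define an $\fR$-linear operator $t$ by
$$(tf)(g)=\delta_Q^{-1/2}(a)\,\sigma(a)^{-1}f(ga).$$
It commutes with $M$ and with the maps in \eqref{eq:exact}. It preserves $V_X(U)$, because $a$ normalizes $U$.

\begin{prop}\label{prop:key}
There is a polynomial $\beta\in\fR[Y]$, with $b:=\beta(1)$ in $S_{\cZ}$, such that for every $\sigma_0$ in $\cC$ multiplication by $b$ is injective on $\sigma$ and
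$$\beta(t)V\subset V_1+V(U),\qquad \beta(t)V_0\subset V(U).$$
\end{prop}

We postpone the proof to Section~\ref{sec:proof}. The first inclusion will give the existence of $D_{Q|P}$, and the second the existence of signatures.

\subsection{Truncated integrals}
Choose a compact open subgroup $U_0\subset U$ and put $U_n=a^{-n}U_0a^n$. Any compact subset of $U$ lies in $U_n$ for all large $n$. Let $\Omega_n$ be the image of $U_n$ in $\Omega$, and set $I_n(f)=\int_{\Omega_n}f(u)\,du$ for $f\in V$.

Conjugation by $m\in M$ multiplies the measure on $\Omega$ by $(\delta_Q/\delta_P)^{1/2}(m)$. So for $f\in V$ and a compact open subset $E\subset\Omega$,
$$\int_E f(um)\,du=\delta_Q^{1/2}(m)\,\sigma(m)\int_{m^{-1}Em}f(u)\,du .$$
This has two consequences. First, $I:V_1\to\delta_Q^{1/2}\sigma$ is $Q$-equivariant. Second,
\begin{equation}\label{eq:shift}
I_n(tf)=I_{n+1}(f)\qquad(f\in V).
\end{equation}

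\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $\beta=\sum_k c_kY^k$.

(i) If $f\in V_1$, then $I_n(f)=I(f)$ for large $n$. If $f\in V(U)$, then $I_n(f)=0$ for large $n$, since $I_n$ is $U_n$-invariant. Taking the eventual value of $I_n$ therefore extends $I$ to a $Q$-map
$$I:V_1+V(U)\to\delta_Q^{1/2}\sigma$$
which vanishes on $V(U)$. By Proposition~\ref{prop:key}, $I\circ\beta(t)$ is defined on all of $V$. It is $M$-equivariant and kills $V(U)$, so
$$D_{Q|P}(f)(g):=I\big(\beta(t)(gf)\big)$$
defines an $\fR[G]$-map $V\to i_Q^G(\sigma)$. By \eqref{eq:shift} this is formula \eqref{eq:D}. When $f\in V_1$ and $g=1$, each integral in \eqref{eq:D} equals $I(f)$ for large $n$, so the signature is $\sum_k c_k=b$.

(ii) Put $\phi(f)=J(f)(1)$. The map $\phi$ is $\fR$-linear, kills $V(U)$, and satisfies $\phi\circ t=\phi$. Thus
$$\phi\circ\beta(t)=b\,\phi .$$
As $\beta(t)V_0\subset V(U)$ and $b$ is injective on $\sigma$, it follows that $\phi$ kills $V_0$. By \eqref{eq:open} there is an $s\in\End_{\fR[M]}(\sigma)$ with $\phi=s\circ I$ on $V_1$, that is, $J$ has signature $s$. The equality $\phi=s\circ I$ then holds on $V_1+V(U)$, which contains $\beta(t)V$. Hence
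$$b\,\phi=\phi\circ\beta(t)=s\circ I\circ\beta(t)$$
on $V$. Evaluating at $gf$ gives $bJ=i_Q^G(s)\circ D_{Q|P}$.
\end{proof}

\subsection{Localization and extension of scalars}
Formula \eqref{eq:D} commutes with every morphism $\sigma_0\to\sigma_0'$ in $\cC$. This takes care of all coefficient rings at once.

\begin{corollary}\label{cor:coefficients}
Let $\sigma_0$ be in $\cC$. Let $B$ be a commutative $\cZ$-algebra acting on $\sigma_0$ by $M$-endomorphisms, compatibly with the action of $\cZ$, and put $R=B[\Lambda]$.
\begin{enumerate}[(i)]
\item The $R$-linear map $\sig:\Hom_{R[G]}(i_P^G(\sigma),i_Q^G(\sigma))\to\End_{R[M]}(\sigma)$ is injective, and its image contains $b\End_{R[M]}(\sigma)$.
\item If $Q=P$, it is bijective, with inverse $s\mapsto i_P^G(s)$.
\item For any $Q$, it becomes bijective when $R$ and $\sigma$ are replaced by their localizations at $b$ or at $S_B$.
\end{enumerate}
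\end{corollary}

\begin{proof}
If $J$ is $R$-linear then so is $\sig(J)$, because $I$ is $R$-linear and surjective. Injectivity follows from Theorem~\ref{thm:formula}(ii). For $s\in\End_{R[M]}(\sigma)$, the map $i_Q^G(s)\circ D_{Q|P}$ is $R$-linear and has signature $bs$. This proves (i). If $Q=P$, then $I(f)=f(1)$ and $i_P^G(s)$ has signature $s$, which gives (ii). Finally, the modules $V_X$ and $V(U)$ commute with localization of $\sigma$. So Proposition~\ref{prop:key}, and with it the proofs of Theorem~\ref{thm:formula} and of (i), remain valid after localizing. There $b$ is a unit, and (iii) follows.
\end{proof}

Thus $J_{Q|P}=b^{-1}D_{Q|P}$ is the unique operator of signature $1$ over $S_B^{-1}R$. It is the canonical operator of \cite{MT}, and it does not depend on $a$, $U_0$ or $\beta$. It is natural in $\sigma_0$. It is also compatible with any extension of scalars $B\to B'$, since $\sigma_0\to\sigma_0\otimes_BB'$ is a morphism in $\cC$.

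\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

For $w\in\cW$, the group $M\cap wQw^{-1}$ is a parabolic subgroup of $M$, with Levi factor $L_w=M\cap wMw^{-1}$ and unipotent radical $N_w=M\cap wUw^{-1}$. Put
$$m_w=a^{-1}waw^{-1}\in A_0,\qquad x_w=\overline{m_w}^{\,-1}\in\Lambda .$$
The element $m_w$ is central in $L_w$. Being a commutator, it lies in $G^0$.

\begin{lemma}\label{lem:degree}
For $w\in\cW$ we have $\delta_Q(m_w)>1$.
\end{lemma}

\begin{proof}
The numbers $\delta_Q(a)$ and $\delta_Q(waw^{-1})$ are the products of the $|\alpha(a)|$, with multiplicities, over the roots $\alpha$ of $U$ and of $w^{-1}Uw$ respectively. The roots with $|\alpha(a)|<1$ are exactly those of $U$. So the second product exceeds the first unless $w^{-1}Uw=U$. In that case $w\in Q$, which is excluded.
\end{proof}

For two elements of a $U$-module $E$, we write $e\equiv e'$ when $e-e'\in E(U)$.

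\begin{lemma}\label{lem:cell}
For $w\in\cW$ there is a monic $\beta_w\in\cZ[Y]$ with constant term $1$, independent of $\sigma_0$, such that $\beta_w(x_wt)f\equiv0$ for all $f\in V_{PwQ}$.
\end{lemma}

\begin{proof}
The group $H=Q\cap w^{-1}Pw$ contains $a$ and $w^{-1}N_ww$. Inflate $\sigma$ to $P$, and let $H$ act on it by $\rho(h)=(\delta_P^{1/2}\sigma)(whw^{-1})$. Let $dh$ be a left Haar measure on $H$. For $\varphi\in C_c^\infty(Q,\ZZ')$ and $v\in\sigma$, define $[\varphi,v]\in V_{PwQ}$ by
$$[\varphi,v](wy)=\int_H\varphi(h^{-1}y)\,\rho(h)v\,dh\qquad(y\in Q).$$
These functions span $V_{PwQ}$. Indeed, if $f$ is invariant under an open pro-$p$ subgroup $K\subset Q$ and is supported on a single set $PwyK$, then $[1_{yK},f(wy)]=\vol(H\cap yKy^{-1})f$, and this volume is a unit. The symbol $[\varphi,v]$ is $\fR$-linear in $v$ and commutes with right translation of $\varphi$. A change of variable gives
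\begin{equation}\label{eq:balanced}
[\varphi(h\,\cdot),v]=\Delta(h)\,[\varphi,\rho(h)v]\qquad(h\in H),
\end{equation}
where $\Delta:H\to p^{\ZZ}$ is the modular character. It is trivial on $H\cap U$, which is a union of compact groups.

Now let $U$ act on $C_c^\infty(Q,\ZZ')=C_c^\infty(M,\ZZ')\otimes C_c^\infty(U,\ZZ')$ by right translation. The class of $\varphi$ modulo $\equiv$ depends only on the function $m\mapsto\int_U\varphi(mu)\,du$ on $M$. Since $U$ is normal in $Q$ and $a$ is central in $M$, we obtain
$$\varphi(u\,\cdot)\equiv\varphi\quad(u\in U),\qquad \varphi(\cdot\,a)\equiv\delta_Q(a)\,\varphi(a\,\cdot).$$
Combine these with \eqref{eq:balanced}, for $h\in w^{-1}N_ww$ and for $h=a$ respectively. The result is
$$[\varphi,\sigma(n)v]\equiv[\varphi,v]\quad(n\in N_w),\qquad t[\varphi,v]\equiv[\varphi,\varepsilon\,\sigma(m_w)v],$$
where $\varepsilon=\delta_Q^{1/2}(a)\,\Delta(a)\,\delta_P^{1/2}(waw^{-1})$ is a unit of $\ZZ'$.

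By $\fR$-linearity it is enough to consider $v\in\sigma_0$. Then $\sigma(n)v=\sigma_0(n)v$ for $n\in N_w\subset M^0$, and $x_w\sigma(m_w)v=\sigma_0(m_w)v$. Let $\beta_w$ be the polynomial that Lemma~\ref{lem:integral} attaches to $L_wN_w$, $m_w$ and $\varepsilon$. Iterating the second congruence and then applying the first, we find
\[
\beta_w(x_wt)[\varphi,v]\equiv\big[\varphi,\ \beta_w(\varepsilon\,\sigma_0(m_w))v\big]\equiv0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put
$$\beta(Y)=\prod_{w\in\cW}\beta_w(x_wY),\qquad\text{so that}\qquad b=\prod_{w\in\cW}\beta_w(x_w).$$
The character $\delta_Q$ factors through $\Lambda$. Grade $\fR$ and $\sigma$ by giving $x\in\Lambda$ the degree $-\log_q\delta_Q(x)$. By Lemma~\ref{lem:degree} each $x_w$ has positive degree. In particular $x_w\neq1$, so $b\in S_{\cZ}$. Moreover $b$ is $1$ plus terms of positive degree. It therefore preserves the lowest homogeneous component of a nonzero element of $\sigma$, and so is injective on $\sigma$.

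Let $X\subset G$ be an open union of cells, and let $PwQ$, with $w\in\cW$, be a cell closed in $X$. By \eqref{eq:exact}, every element of $V_{PwQ}(U)$ lifts to $V_X(U)$. Lemma~\ref{lem:cell} therefore gives
$$\beta_w(x_wt)\,V_X\subset V_{X\smallsetminus PwQ}+V(U).$$
Any nonempty union of cells contains a relatively closed cell. So we can pass from $G$ to $(G\smallsetminus\overline{PQ})\cup PQ$, and from $G\smallsetminus\overline{PQ}$ to $\emptyset$, by removing one closed cell at a time. The cell $PQ$ is never removed. Applying the displayed inclusion at each step yields $\beta(t)V\subset V_1+V(U)$ and $\beta(t)V_0\subset V(U)$.
\end{proof}

\section{Schur's lemma}\label{sec:schur}

In the setting of Corollary~\ref{cor:coefficients}, any $s\in\End_{R[M]}(\sigma)$ commutes with the operators $\overline m^{\,-1}\sigma(m)=\sigma_0(m)\otimes1$. It is therefore given on $\sigma_0$ by
\begin{equation}\label{eq:coefficients}
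s(v)=\sum_{x\in\Lambda}s_x(v)\otimes x,\qquad s_x\in\End_{B[M]}(\sigma_0).
\end{equation}
If $\sigma_0$ is finitely generated over $B[M]$, then almost all $s_x$ vanish on a finite set of generators. In that case $\End_{R[M]}(\sigma)=\End_{B[M]}(\sigma_0)[\Lambda]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r$ so that $\sigma_0$ is in $\cC$. The action of $\cZ$ commutes with every $\ZZ'[M]$-endomorphism of $\sigma_0$, and in particular with $A$. It is thus given by a ring homomorphism $\cZ\to\End_{A[M]}(\sigma_0)=A$, which carries $b$ into $S_A$. We have just seen that $\End_{R[M]}(\sigma)=R$. Now apply Corollary~\ref{cor:coefficients}(i) with $B=A$.
\end{proof}

Corollary~\ref{cor:coefficients}(ii) likewise gives the generic Schur's lemma \cite[Cor 1.3]{MT}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, we have $\End_{R[G]}(i_P^G(\sigma))=R$.
\end{corollary}

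We also recover the form of the main theorem that makes no assumption on endomorphisms \cite[Cor 3.4 and Thm 3.8]{MT}. Finite generation can be weakened to bounded depth.

\begin{corollary}
Let $A$ be a commutative $\ZZ'$-algebra, let $\cZ_{A,M}$ be the center of the category of smooth $A[M]$-modules, and put $R=\cZ_{A,M}[\Lambda]$. For every smooth $A[M]$-module $\sigma_0$ of depth at most $r$, the map
$$\sig:\Hom_{R[G]}\big(i_P^G(\sigma),i_Q^G(\sigma)\big)\to\End_{R[M]}(\sigma)$$
is injective. Its image contains multiplication by an element of $S_{\cZ_{A,M}}$ that is independent of $\sigma_0$.
\end{corollary}

\begin{proof}
Write $\cZ_{A,M}=B\times B'$, where $B$ is the factor of depth at most $r$, so that $B'$ kills $\sigma_0$. Restriction of scalars gives a homomorphism $\cZ\to B$, and Corollary~\ref{cor:coefficients}(i) applies. To obtain an element of $S_{\cZ_{A,M}}$ acting as $b$, lift the image in $B[Y]$ of each $\beta_w$ to a monic polynomial over $B\times B'$ with constant term $1$.
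\end{proof}

\section{Universal $j$-function}\label{sec:j}

The Harish-Chandra $j$-function of $\sigma_0$ is the endomorphism $J_{P|\overline P}\circ J_{\overline P|P}$ of $i_P^G(S_{\cZ}^{-1}\sigma)$. Since our operators are natural on all of $\cC$, its centrality and universality \cite[Prop 6.2 and Thm 8.3]{MT} come down to the definition of $\cZ$.

\begin{thm}
There is an element $j\in S_{\cZ}^{-1}\fR$ such that $J_{P|\overline P}\circ J_{\overline P|P}$ is multiplication by $j$ for every $\sigma_0$ in $\cC$. In particular, for $B$ as in Corollary~\ref{cor:coefficients}, the $j$-function of $\sigma_0$ is given by the image of $j$ in $S_B^{-1}B[\Lambda]$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:coefficients}(ii) with $B=\cZ$, we have $D_{P|\overline P}\circ D_{\overline P|P}=i_P^G(s)$ for a unique $s\in\End_{\fR[M]}(\sigma)$. As $i_P^G$ is faithful, $s$ is natural in $\sigma_0$. Its coefficients $s_x$ in \eqref{eq:coefficients} are then endomorphisms of the identity functor of $\cC$, that is, elements of $\cZ$. Almost all of them vanish on the finitely generated generator $\cP$, and hence are zero. So $s$ is multiplication by $\sum_x s_x\,x\in\fR$. Dividing this element by the two denominators $b$ attached to $(P,\overline P)$ and $(\overline P,P)$ gives $j$.
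\end{proof}

\medskip
\noindent\emph{Typographical correction.} The display \eqref{eq:identity} in Theorem~\ref{thm:formula}(ii) contains stray markup. It should read
$$b\,J=i_Q^G(\sig(J))\circ D_{Q|P},$$
which is the identity proved in Section~\ref{sec:operators}.

\end{document}
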